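\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\conv}{conv}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\textsc{Exact Robust Implementation under Forward Induction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study full implementation by a designer who knows nothing about the agents' beliefs. Types are finite, preferences are quasilinear, and values may be arbitrarily interdependent. The designer uses a finite dynamic mechanism, and the agents reason by forward induction, as captured by strong rationalizability. Such mechanisms are known to permit approximate implementation where static ones permit none. We ask what they can implement exactly.

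We show that, with private goods, some mechanism reveals all types if and only if there is no \emph{balanced} set: a set of two or more type profiles on which all types of any one agent have the same convex hull of valuations. Whenever types can be revealed, a social choice function is exactly implementable if and only if every misreport that changes the outcome strictly hurts its author and the function satisfies a decomposability condition known from private computation. In particular, in generic private-goods environments \emph{every} strictly ex post incentive compatible function is exactly implementable. No contraction or monotonicity condition is needed, and the fines and rewards used off the path can be arbitrarily small.
\end{abstract}

\section{Introduction}

In many allocation problems, what a good is worth to one participant depends on what the others know. Firms that share a pipeline each hold part of the information about demand, and bidders for drilling rights each hold part of the geological evidence. The designer (she) of the allocation procedure seldom knows what an agent (he) believes about the information of the others, or about their beliefs.

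Robust implementation asks for a mechanism that delivers the desired outcome whatever these beliefs are. Ex post incentive compatibility makes truth-telling one equilibrium. Ruling out all other behavior is much harder, because a pessimistic high type and an optimistic low type may have the same expected value and hence act alike. Suppose that there are $n$ agents with types between $0$ and $1$, and that each values a good at his own type plus $\gamma$ times the sum of the other types. Bergemann and Morris (2009a, 2009b) show that, once $\gamma$ exceeds $1/(n-1)$, finite static mechanisms implement only constant functions, even approximately. M\"uller (2016) finds a way around this barrier. If the mechanism is dynamic and agents reason by forward induction, then in a large class of private-goods environments every ex post incentive compatible function can be implemented \emph{virtually}, that is, up to an arbitrarily small error.

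In this paper, we take up two questions that this result raises. In exactly which environments can forward induction reveal the agents' types? And which functions can be implemented with no error at all?

We answer the first question for private goods (Theorem~\ref{th:dist}). The only obstacle is a set of type profiles on which the different types of each agent have \emph{identical} convex hulls of valuations. For static mechanisms, it is already an obstacle that these hulls, taken over all profiles, have a point in common. We answer the second question in every quasilinear environment in which types can be revealed (Theorem~\ref{th:exact}). Two conditions on the function are necessary and sufficient, and both follow from strict ex post incentive compatibility. For the linear values above, it follows that every strictly ex post incentive compatible function is exactly implementable, for all $n$, all finite type sets, and all $\gamma\in[0,1)$.

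Three difficulties have to be overcome. First, forward induction is not monotone: the inferences drawn in one part of a mechanism depend on the whole, so mechanisms do not obviously compose. We therefore work with iterated dominance, whose outcomes do not depend on the order of elimination (Chen and Micali, 2013), and solve the innermost parts first. Order independence also gives our impossibility result, once we treat nature as a player who prefers the states in a balanced set.

Second, a move reveals information only if some type would never make it, while a type with suitable beliefs can imitate almost any valuation. We remove these beliefs one state at a time. A type who attaches weight to a state that has already been dealt with is offered something better than imitation. Sometimes a state can be dealt with only by calling a second agent as a witness.

Third, a mechanism that reveals types does so through bets, and which bets an agent takes depends on his beliefs. Exactness requires that no such bet be taken on the path. We let the agents answer simple questions in public, and allow whoever is being asked to call for an inquiry instead. Calling an inquiry is better than lying, so nobody lies. But then calling an inquiry is worse than telling the truth, so nobody calls one.

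Our work belongs to the literature on robust mechanism design that follows Bergemann and Morris (2005). For static mechanisms, exact implementation requires a contraction property or robust monotonicity (Bergemann and Morris, 2009a, 2011). Penta (2015) obtains full implementation in dynamic environments under a contraction property. M\"uller (2020) characterizes exact implementation by general dynamic mechanisms when nothing is assumed about belief revision; a dynamic form of robust monotonicity is then necessary. Oll\'ar and Penta (2017) go beyond the contraction property by giving the designer some knowledge of beliefs. Our designer has no such knowledge.

The paper nearest to ours is M\"uller (2016), whose solution concept we adopt. The insight that forward induction lets agents learn each other's types during play, and so removes the effect of interdependence, is his. His condition on the environment is a sufficient one and his conclusion is virtual implementation; we give a necessary and sufficient condition and obtain exact implementation. Battigalli and Catonini (2026) supply a foundation for the approach by showing that restrictions on initial beliefs about types can only sharpen the path predictions of strong rationalizability.

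Several other ingredients come from earlier work. Dividing an outcome into many small parts and fining the first deviator is due to Abreu and Matsushima (1992). Challenges that are never exercised go back to Moore and Repullo (1988), and Chen, Kunimoto, Sun, and Xiong (2022) use challenges to keep preference-eliciting lotteries off the path under complete information. Our decomposability condition is that of Kushilevitz (1992) for privately computable functions; see Haupt and Hitzig (2022) for its role in the design of privacy-preserving mechanisms.

Section~\ref{sec:model} describes the model. Section~\ref{sec:dist} characterizes when types can be revealed, and Section~\ref{sec:exact} turns to exact implementation. Section~\ref{sec:disc} discusses the results and their limits. The appendix contains four auxiliary lemmas with their proofs.

\section{Model}\label{sec:model}

\subsection{Quasilinear Environments with Interdependent Values}

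There are $n$ agents. Agent $i$ privately knows his type $\theta_i$, which lies in a finite set $\Theta_i$. A \emph{state} is a profile $\theta\in\Theta:=\prod_i\Theta_i$, and a \emph{box} is a nonempty product set $\Psi=\prod_i\Psi_i\subseteq\Theta$.

There is a finite set $X$ of allocations. An \emph{outcome} $y=(q,t)\in Y:=\Delta(X)\times\mathbb R^n$ consists of a lottery and transfers. Agent $i$'s payoff is
$$u_i(y,\theta):=q\cdot v_i(\theta)+t_i,$$
where $v_i(\theta)=(v_i(x,\theta))_{x\in X}$ is his \emph{valuation}. We fix an allocation $x^0$ and normalize $v_i(x^0,\theta)=0$. Distances between outcomes are measured in the maximum norm.

\emph{Goods are private} if $X\subseteq\prod_iX_i$, each $v_i(x,\theta)$ depends on $x$ only through $x_i$, and $(x_i,x^0_{-i})\in X$ for all $i$ and $x_i\in X_i$. Single-object, multi-unit, and combinatorial auctions are examples, with $x^0$ the allocation in which nothing is sold. We assume private goods only where we say so.

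\begin{defin}
A set $T\subseteq\Theta$ with at least two elements is \emph{balanced} if, for each agent $i$, the set $\conv\{v_i(\theta):\theta\in T,\ \theta_i=\tau\}$ is the same for all types $\tau$ of $i$ that occur in $T$.
\end{defin}

Equal hulls have equal extreme points. Hence there is no balanced set if $v_i(\theta)\ne v_i(\theta')$ whenever $\theta_i\neq\theta_i'$. This holds for generic valuations, provided that each agent has at least two possible allocations.

A \emph{social choice function} is a map $f:\Theta\to Y$. It is \emph{ex post incentive compatible} (EPIC) if
$$u_i(f(\theta),\theta)\ \ge\ u_i(f(\tau,\theta_{-i}),\theta)\qquad\text{for all } i,\ \theta\in\Theta,\ \tau\in\Theta_i.$$
It is \emph{strictly EPIC} if the inequality is strict whenever $\tau\ne\theta_i$, and \emph{outcome-strictly EPIC} if the inequality is strict whenever $f(\tau,\theta_{-i})\ne f(\theta)$.

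\begin{defin}
A \emph{split} of a box $\Psi$ consists of an agent $i$ and a partition of $\Psi_i$ into two nonempty parts such that $f(\tau,\theta_{-i})\ne f(\tau',\theta_{-i})$ for all $\tau,\tau'$ in different parts and all $\theta_{-i}\in\Psi_{-i}$. The function $f$ is \emph{decomposable} if every box on which it is not constant has a split.
\end{defin}

A decomposable function can be computed by asking binary questions, each of whose answers is certain to affect the outcome. A strictly EPIC function is outcome-strictly EPIC. It is also decomposable, since every binary partition is a split.

\subsection{Solution Concept}

A \emph{mechanism} is a finite extensive game form with perfect recall and no chance moves, with an outcome $g(z)\in Y$ at each terminal node $z$. Let $S_i$ be agent $i$'s set of pure strategies and $\zeta(s)$ the terminal node reached by the profile $s$. For an information set $h$ of $i$, let $S_i(h)$ and $S_{-i}(h)$ be the strategies of $i$ and of the others that allow $h$.

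A \emph{belief system} of $i$ assigns a belief on $\Theta_{-i}\times S_{-i}(h)$ to each of his information sets $h$. It follows Bayes' rule from an information set to a later one whenever possible.\footnote{Stronger consistency requirements lead to the same solution; see Battigalli, Catonini, and Manili (2023).} It \emph{strongly believes} a subset of $\Theta_{-i}\times S_{-i}$ if it gives that subset probability one at every information set compatible with it. A strategy is a \emph{sequential best reply} for a type if, at each $h$ that it allows, it maximizes that type's expected payoff over $S_i(h)$.

\begin{defin}[Strong rationalizability]
Let $R_i^0(\tau):=S_i$. For $k\ge1$, let $R_i^k(\tau)$ be the set of sequential best replies for type $\tau$ to belief systems that strongly believe each of the sets
$$R^m_{-i}:=\{(\theta_{-i},s_{-i}): s_j\in R_j^m(\theta_j)\text{ for all }j\ne i\},\qquad m=0,\dots,k-1.$$
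Put $R_i^\infty(\tau):=\bigcap_kR_i^k(\tau)$ and $Z(\theta):=\zeta\left(\prod_iR_i^\infty(\theta_i)\right)$.
\end{defin}

This is the belief-free version of the concept of Pearce (1984) and Battigalli (1997). It expresses rationality and common strong belief in rationality (Battigalli and Siniscalchi, 2002). The sets $Z(\theta)$ are nonempty.

A mechanism \emph{exactly implements} $f$ if $g(z)=f(\theta)$ for all $\theta$ and all $z\in Z(\theta)$. The function is \emph{virtually implementable} if, for every $\varepsilon>0$, some mechanism achieves this up to distance $\varepsilon$. The environment is \emph{distinguishable} if, in some mechanism, the sets $Z(\theta)$ are pairwise disjoint.

Our proofs use the following form of dominance. Fix a mechanism and a nonempty $T\subseteq\Theta$. A \emph{restriction} $Q$ on $T$ assigns a nonempty set $Q_i(\tau)\subseteq S_i$ to each type $\tau$ that occurs in $T$; write $Q(\theta):=\prod_iQ_i(\theta_i)$. A \emph{scenario} for type $\tau$ of $i$ is a pair $(\theta,s_{-i})$ with $\theta\in T$, $\theta_i=\tau$, and $s_j\in Q_j(\theta_j)$ for all $j\ne i$.

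\begin{defin}
Given $Q$, a mixed strategy $\sigma\in\Delta(S_i)$ \emph{covers} $s_i$ for type $\tau$ if, in every scenario, either $\sigma$ yields strictly more than $s_i$, or every strategy in the support of $\sigma$ leads to the same terminal node as $s_i$. It \emph{dominates} $s_i$ if, in addition, the first alternative holds in some scenario.

A \emph{deletion} removes from some $Q_i(\tau)$ one strategy that is covered by a mixture of the other strategies in $Q_i(\tau)$. A \emph{reduction} on $T$ is a restriction obtained from the full strategy sets by finitely many deletions. Its \emph{margin} is the smallest strict gain that occurs in these deletions, or $1$ if there is none.
\end{defin}

The appendix establishes what we need about reductions. Removing dominated strategies from a reduction gives another reduction (Lemma~\ref{lem:cover}). Every reduction $Q$ on $\Theta$ satisfies $Z(\theta)\subseteq\zeta(Q(\theta))$ (Lemma~\ref{lem:order}). A reduction of a mechanism can be carried out inside a larger mechanism that contains it (Lemma~\ref{lem:embed}).

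\section{Distinguishing Types}\label{sec:dist}

With private goods, it is convenient to describe mechanisms directly by their payoffs. A \emph{bet} for agent $i$ is a payoff of the form
$$b_i(\theta)=c_i+\sum_{x_i\ne x_i^0}d_i(x_i)\,v_i(x_i,\theta),$$
that is, an arbitrary affine function of $v_i(\theta)$. A \emph{betting game} is defined like a mechanism, except that each terminal node specifies one bet for each agent.

Every betting game can be turned into a mechanism. Choose a small $p>0$ and a much smaller $a>0$. At each terminal node, select $(x_i,x^0_{-i})$ with probability $p+a\,d_i(x_i)$ for each $i$ and $x_i\neq x_i^0$, select $x^0$ with the remaining probability, and pay $a\,c_i$ to agent $i$. His payoff is then $a\,b_i(\theta)$ plus a term that does not depend on the terminal node. So the two games have the same reductions and the same strongly rationalizable strategies.

\subsection{Two Agents with Two Types}\label{sec:ex1}

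Let $\Theta_1=\Theta_2=\{0,1\}$. Each agent may receive one unit of a good, which is worth $w_i=\theta_i+2\theta_j$ to agent $i$. Type $0$ thus has value $0$ or $2$, and type $1$ has value $1$ or $3$.

Every type has a belief under which his expected value is $3/2$. In any static mechanism, take a Nash equilibrium of the game in which both values are $3/2$. The messages in its support are rationalizable for all types, so nothing need be revealed.

Now let agent $1$ publicly choose one of three options. Agent $2$ then either buys at the price attached to that option or declines.
\begin{center}
\begin{tabular}{lccc}
Option & Price for $2$ & Payoff of $1$ if $2$ declines & Payoff of $1$ if $2$ buys\\ \hline
\emph{high} & $5/2$ & $-1$ & $8w_1-17$\\
\emph{low} & $1/2$ & $2-4w_1$ & $4w_1-6$\\
\emph{none} & $5/2$ & $0$ & $0$
\end{tabular}
\end{center}

\step{Levels 1 and 2:} Type $0$ of agent $1$ gets at most $-1$ from \emph{high}, so he does not choose it. After \emph{high}, agent $2$ infers that $\theta_1=1$, and he buys if and only if $\theta_2=1$.

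\step{Levels 3 and 4:} Type $1$ of agent $1$ now gets $-1$ from \emph{high} if $\theta_2=0$, and $7$ if $\theta_2=1$. From \emph{low} he gets $-2$ and at most $6$, respectively, so he does not choose \emph{low}. After \emph{low}, agent $2$ infers that $\theta_1=0$, and again he buys if and only if $\theta_2=1$.

\step{Levels 5 and 6:} Type $0$ of agent $1$ now gets $2$ from \emph{low} in both states, so he does not choose \emph{none}. After \emph{none}, agent $2$ infers that $\theta_1=1$ and buys if and only if $\theta_2=1$.

\medskip
Every surviving play reveals the state. The outcome nevertheless depends on beliefs: type $1$ of agent $1$ chooses \emph{high} or \emph{none} according to whether he gives $\theta_2=1$ probability above or below $1/8$.

\subsection{Any Finite Number of Agents and Types}

\begin{theo}\label{th:dist}\leavevmode
\begin{itemize}
\item[(i)] If $T$ is balanced, then in every mechanism the sets $Z(\theta)$, $\theta\in T$, have a common element.
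\item[(ii)] If goods are private and there is no balanced set, then the environment is distinguishable.
\end{itemize}
\end{theo}

\noindent\textsc{Proof.} (i) Start from the full strategy sets on $T$ and repeatedly remove all dominated strategies. By Lemma~\ref{lem:cover}, this ends in a reduction $Q$ on $T$ with no dominated strategy.

We claim that, at every round, all types of an agent that occur in $T$ have the same strategy set. Suppose this is true before some round. For a fixed $s_{-i}$, whether two strategies lead to the same terminal node does not depend on the state. The payoff difference between $\sigma$ and $s_i$ is affine in $v_i(\theta)$. It is therefore positive at all $\theta\in T$ with $\theta_i=\tau$ if and only if it is positive on the convex hull of their valuations, which does not depend on $\tau$. So the same strategies are dominated for all types of $i$, and the claim follows.

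Hence $\zeta(Q(\theta))$ is one and the same nonempty set for all $\theta\in T$. By Lemma~\ref{lem:order}, applied with $T'=\Theta$ and $Q'=R^\infty$, it is contained in $Z(\theta)$ for all $\theta\in T$.

\medskip
(ii) Call agent $i$ \emph{active} in a box $\Psi$ if $|\Psi_i|\ge2$. An \emph{audit} for $\Psi$ is a betting game, together with a reduction on $\Psi$, such that only active agents move, the game opens with simultaneous reports $r_i\in\Psi_i$, and under the reduction every type reports truthfully. An inactive agent's report is simply his only type.

We show by induction on $|\Psi|$ that every box has an audit. An audit for $\Theta$ proves (ii), by Lemma~\ref{lem:order}. For a singleton, the game with no moves is an audit. So fix $\Psi$ with $|\Psi|\ge2$, and assume that all smaller boxes have audits. Below, ``active'' means active in $\Psi$.

\step{Step 1, menus:} A \emph{menu} for an active agent $i$ is a betting game of the following form, in which only active agents move. First, $i$ alone makes public moves, by which he either \emph{stops} or makes one of finitely many \emph{claims}. If he stops, the game ends with zero payoffs. Immediately after a claim, the agents simultaneously submit reports, which range over a sub-box of $\Psi$ that may depend on the claim. Play may then continue.

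A set $U\subseteq\Psi$ is \emph{certified} for $i$ if, for every $M>0$, there are a menu for $i$ and a reduction of it on $\Psi$ under which:
\begin{itemize}
\item[(a)] the reports that immediately follow any claim are truthful; and
\item[(b)] each type $\tau\in\Psi_i$ has a mixed strategy $\alpha_\tau$ that yields at least $-1$ in every scenario, and at least $M$ in every scenario whose state is in $U$.
\end{itemize}
We call $M$ the \emph{prize}. The empty set is certified, by the menu with no claims.

\step{Step 2, two rules:} Let $U$ be certified for $i$, and let $\theta^*\in\Psi\setminus U$. We show that $U\cup\{\theta^*\}$ is certified for $i$ in each of two cases.
\begin{itemize}
\item[] \textbf{Rule 1:} For some $\tau^*\in\Psi_i$, we have $v_i(\theta^*)\notin\conv v_i(E)$, where
$$E:=\{\theta\in\Psi\setminus U:\theta_i=\tau^*\}.$$
\item[] \textbf{Rule 2:} The state $\theta^*$ lies in a set $U'$ that is certified for another active agent $j$, and $v_i(\theta^*)\notin\conv v_i(E)$, where
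$$E:=\{\theta\in\Psi\setminus U:\theta_i\ne\theta_i^*,\ \theta_{-i}=\theta^*_{-i}\}.$$
\end{itemize}
The set $E$ may be empty. Fix $M>0$. By the separating hyperplane theorem, there is a bet $b$ for $i$ with $b(\theta^*)=8M+5$ and $b\le0$ on $E$.

Let $D:=\{\tau^*\}$ under Rule 1 and $D:=\Psi_i\setminus\{\theta_i^*\}$ under Rule 2. In both cases $D$ is nonempty and $\theta_i^*\notin D$. Let $A$ be an audit for the smaller box $\Psi':=(\Psi_i\setminus D)\times\Psi_{-i}$. Define an \emph{auxiliary game} and a \emph{paying event} as follows.
\begin{itemize}
\item Under Rule 1, the auxiliary game is $A$. The paying event is that the agents other than $i$ report $\theta^*_{-i}$ at its opening.
\item Under Rule 2, the agents play $A$, in which $i$ has no move. All moves are then disclosed, and a menu that certifies $U'$ for $j$ is played. Its payoffs are added to those of $A$, after being scaled down to less than half the margin of $A$ in absolute value. The paying event is that $j$ makes a claim in this menu and the agents other than $i$ report $\theta^*_{-i}$ immediately after that claim.
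\end{itemize}
Scale the whole auxiliary game so that its payoffs are at most $1$ in absolute value.

In the new menu, $i$ either makes a \emph{new claim} or \emph{passes}. After the new claim, he pays $3$, the auxiliary game is played, and he also receives $b$ in the paying event. If he passes, a menu that certifies $U$ for him is played, with a prize $M'>\max_{\theta\in\Psi}b(\theta)\ge 8M+5$. We call this the \emph{old menu}. We reduce the new menu in four stages.

\emph{First,} by Lemma~\ref{lem:embed}, reduce the old menu on $\Psi$. Under Rule 2, also reduce each copy of $j$'s menu on $\Psi$. The lemma applies to these copies even though $b$ is large. The paying event depends only on $j$'s opening moves and on reports that others make at the same time as $i$, so it does not depend on how $i$ plays in the copy.

\emph{Second,} take a type $\tau\in D$ and a scenario whose state is outside $U$. Under Rule 1, that state is in $E$. Under Rule 2, the reports in $j$'s menu are truthful, so the paying event occurs only if the state is in $E$. Either way, the new claim yields at most $-3+1=-2$. If the state is in $U$, the new claim yields less than $M'$. So every strategy of $\tau$ that makes the new claim is dominated by passing and playing $\alpha_\tau$ in the old menu. Remove these strategies.

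\emph{Third,} $A$ is now entered only in states in $\Psi'$, and we reduce it by Lemma~\ref{lem:embed}. Under Rule 1, the paying event does not depend on how $i$ plays in $A$. Under Rule 2, $i$ does not move in $A$, and the later payoffs of the other agents are below half the margin. The reports in $A$ are now truthful, so the new menu satisfies (a).

\emph{Fourth,} under Rule 2, consider a copy of $j$'s menu that follows the reports $\theta^*$ in $A$. It is reached only in state $\theta^*$. Since $\theta^*\in U'$, property (b) gives type $\theta_j^*$ a mixed strategy with a strictly positive payoff in that copy. Any strategy of $\theta_j^*$ that reaches the copy in some scenario and stops there is dominated by switching to this mixed strategy within the copy. Remove all such strategies.

Under either rule, if type $\theta_i^*$ now makes the new claim, the paying event occurs if and only if the state is $\theta^*$. So the new claim yields him at least $-4$ in every scenario, and at least $8M+1$ in state $\theta^*$. Let him make it with probability $1/2$, and otherwise pass and play $\alpha_{\theta_i^*}$. This yields at least $-4$ in every scenario and at least $4M$ on $U\cup\{\theta^*\}$. Every other type $\tau$ obtains the same bounds by passing and playing $\alpha_\tau$. Dividing all payoffs by $4$ gives (b).

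\step{Step 3, the rules exhaust the box:} Start with $U_i=\emptyset$ for every active $i$, and enlarge these sets by the two rules for as long as possible. We claim that $U_i=\Psi$ for some active $i$.

Suppose instead that $T_i:=\Psi\setminus U_i$ is nonempty for every active $i$. Let $T$ be the intersection of these sets, and let $C_i:=\conv v_i(T_i)$. Fix an active $i$, a type $\tau\in\Psi_i$, and an extreme point $e$ of $C_i$. Since Rule 1 does not apply,
$$\conv\{v_i(\theta):\theta\in T_i,\ \theta_i=\tau\}=C_i.$$
Hence $e=v_i(\theta)$ for some $\theta\in T_i$ with $\theta_i=\tau$.

For $\tau'\neq\tau$ we have $v_i(\tau',\theta_{-i})\ne e$, since otherwise $\{\theta,(\tau',\theta_{-i})\}$ would be balanced. An extreme point of $C_i$ is not a convex combination of other points of $C_i$. So $\theta$ satisfies the convex hull condition of Rule 2. Since Rule 2 does not apply, $\theta$ lies in no $U_j$, which means that $\theta\in T$.

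As $e$ was arbitrary, $\conv\{v_i(\theta):\theta\in T,\ \theta_i=\tau\}=C_i$ for every active $i$ and every $\tau\in\Psi_i$. In particular, $|T|\ge2$. Only one type of each inactive agent occurs in $T$. So $T$ is balanced, a contradiction.

\step{Step 4, the audit:} Take a menu that certifies $\Psi$ for some agent. By (b), stopping is dominated for all of his types, so remove it. By (a), distinct states of $\Psi$ now lead to distinct terminal nodes. Lemma~\ref{lem:seal}(ii) then gives an audit for $\Psi$. \hfill$\Box$

\bigskip
Part (i) holds with or without private goods. The types in a balanced set cannot be told apart, however many states lie outside that set and whatever inferences those states make possible.

Part (ii) says that, with private goods, there is no other obstacle. Rule 1 generalizes the example: an agent bets on a valuation that one of his other types could imitate only by giving weight to states in which that type has better offers. Rule 2 handles ties. An agent who cannot single out a state through his own valuation reveals his type and lets another agent attest to the state.

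\section{Exact Implementation}\label{sec:exact}

\subsection{Two Agents with Two Types}

Return to Section~\ref{sec:ex1}. Let $f$ give agent $i$ one unit at the price $2\theta_j+1/2$ if $\theta_i=1$, and nothing otherwise. A unilateral misreport costs $1/2$, so $f$ is strictly EPIC. As we have seen, no static mechanism implements it.

Let agent $1$ and then agent $2$ announce their types in public. Each may call an \emph{inquiry} instead of announcing. The inquiry virtually implements $f$ with three amendments. The caller pays $1/8$. Agent $1$ pays $1/4$ if he has announced a false type. If agent $2$ is the caller and agent $1$'s announcement was false, agent $2$ receives $2$.

The amended function is EPIC because $1/4<1/2$. By Lemma~\ref{lem:seal}, we can therefore make the inquiry's payoff errors smaller than $1/16$, which is too small to affect the comparisons below. We measure payoffs relative to $u_i(f(\theta),\theta)$.

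\step{Agent 2 does not lie:} If agent $1$ was truthful, a lie yields $-1/2$ and an inquiry yields $-1/8$. If agent $1$ lied, a lie yields at most $3/2$ and an inquiry yields $15/8$.

\step{Agent 1 does not lie:} A lie yields $-1/2$ if agent $2$ then tells the truth, and $-1/4$ if agent $2$ calls an inquiry. Calling one himself yields $-1/8$.

\step{Nobody calls an inquiry:} Agent $2$ now gets $0$ from the truth and $-1/8$ from an inquiry. Once he is known to tell the truth, the same holds for agent $1$.

\medskip
The outcome is exactly $f(\theta)$, for all beliefs.

\subsection{Any Finite Number of Agents and Types}

\begin{theo}\label{th:exact}\leavevmode
\begin{itemize}
\item[(i)] If $f$ is exactly implementable, then it is outcome-strictly EPIC and decomposable.
\item[(ii)] Suppose that the environment is distinguishable and that $f$ is outcome-strictly EPIC and decomposable. Then, for every $\varepsilon>0$, the function $f$ is exactly implemented by a mechanism all of whose outcomes lie within $\varepsilon$ of $\conv f(\Theta)$.
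\end{itemize}
\end{theo}

\noindent\textsc{Proof.} (i) Fix a mechanism that exactly implements $f$. Let $\theta'=(\tau,\theta_{-i})$ and $s\in R^\infty(\theta')$. By Lemmas~\ref{lem:cover} and~\ref{lem:order}, $s_i$ is covered for type $\theta_i$ by a mixture on $R_i^\infty(\theta_i)$. In the scenario $(\theta,s_{-i})$, this mixture yields $f(\theta)$, while $s_i$ yields $f(\theta')$. So either $u_i(f(\theta),\theta)>u_i(f(\theta'),\theta)$, or $\zeta(s)\in Z(\theta)$ and hence $f(\theta')=f(\theta)$. This proves that $f$ is outcome-strictly EPIC. Since $s$ was arbitrary and the two states can be interchanged, it also proves that
\begin{equation}\label{eq:same}
f(\tau,\theta_{-i})=f(\theta)\quad\Longrightarrow\quad Z(\tau,\theta_{-i})=Z(\theta).
\end{equation}

Now let $\Psi$ be a box with no split. Call $\tau,\tau'\in\Psi_i$ \emph{linked} if $f(\tau,\theta_{-i})=f(\tau',\theta_{-i})$ for some $\theta_{-i}\in\Psi_{-i}$. Since there is no split, the links connect each $\Psi_i$. Call a node \emph{common} if, for every $\theta\in\Psi$, some profile in $R^\infty(\theta)$ reaches it. The root is common.

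Take a common node at which $i$ moves, and an immediate successor that is reached in some state of $\Psi$. Every type in $\Psi$ of every other agent has a surviving strategy that allows this successor. So whether it is reached in a state $\theta\in\Psi$ depends only on $\theta_i$. By \eqref{eq:same}, the answer is the same for linked types, and hence for all types in $\Psi_i$. The successor is therefore common. Continuing in this way, we arrive at a common terminal node, so $f$ is constant on $\Psi$.

\medskip
(ii) We may assume that $f$ is not constant. Let $\eta>0$ be the smallest loss from a unilateral misreport that changes the outcome, and let $B$ be the largest value of $|u_i(f(\theta'),\theta)-u_i(f(\theta),\theta)|$.

\step{Step 1, questions and fines:} Build a tree of boxes with root $\Theta$. A box on which $f$ is constant is a leaf. For any other box, choose a split. Its agent is the \emph{respondent} at that box, and its two parts define the two children. Let $d(\Psi)$ be the number of boxes on the path from $\Theta$ to $\Psi$, both included. Choose $\varphi>0$ such that $d(\Psi)\varphi\le\eta/4$ for all boxes in the tree.

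If $\theta\notin\Psi$, the \emph{culprit} at $(\Psi,\theta)$ is the respondent at the last box on the path to $\Psi$ that contains $\theta$. If $\theta\in\Psi$, there is no culprit. For a box $\Psi$ with respondent $j$, define the transfers
$$t_i^\Psi(\theta):=-\frac\eta2\,\mathbf 1\{i\text{ is the culprit at }(\Psi,\theta)\}+\mathbf 1\{i=j\}\Big((B+\eta)\,\mathbf 1\{\theta_{-j}\notin\Psi_{-j}\}-d(\Psi)\varphi\Big).$$

For every $N\ge1$, the function $f+t^\Psi/N$, which adds these scaled transfers to those of $f$, is EPIC. To see this, note that only the first term of $t^\Psi_i$ depends on $i$'s own type. Reporting $\tau$ in state $\theta$ raises that term only if $i$ is the culprit at $\theta$ but not at $(\tau,\theta_{-i})$. In that case, let $\Phi$ be the last box on the path that contains $\theta$, and let $\Phi'$ be the next one. We have $\theta_{-i}\in\Phi_{-i}$, so $\tau\in\Phi'_i$, for otherwise $i$ would still be the culprit. Thus $\theta_i$ and $\tau$ lie in different parts of the split of $\Phi$. The misreport changes $f$ and costs at least $\eta$, which exceeds the fine that it saves.

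\step{Step 2, the mechanism:} There are up to $K$ rounds. Each round starts at the box $\Theta$. At each box that is not a leaf, the respondent publicly either selects a child or calls an inquiry. If round $k$ reaches a leaf, let $y_k$ be the value of $f$ on that leaf. If all $K$ rounds are completed, the outcome is $\frac1K\sum_ky_k$.

If an inquiry is called in round $k$ at the box $\Psi$, the questioning ends. Put $N:=K-k+1$. The agents play the mechanism that Lemma~\ref{lem:seal}(i) provides for $f+t^\Psi/N$. If its outcome is $y$, the final outcome is
$$\frac1K\Big(\sum_{k'<k}y_{k'}+Ny\Big).$$
Choose $K$ so that $|t_i^\Psi(\theta)|/K<\varepsilon/2$ for all $i$, $\Psi$, and $\theta$. Then choose the tolerance in Lemma~\ref{lem:seal} below $\varepsilon/2$, and so small that the resulting payoff errors are at most $\varphi/(3K)$. Every outcome of the mechanism is then within $\varepsilon$ of $\conv f(\Theta)$.

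By Lemma~\ref{lem:embed}, we first reduce all inquiries on $\Theta$. For a respondent $i$ at a box $\Psi$ with $\theta_i\in\Psi_i$, we say that he \emph{tells the truth} if he selects the child that contains his type, and that he \emph{lies} if he selects the other child. We show by backward induction on $k$ that we can reduce further until, in rounds $k,\dots,K$, every respondent whose type is in the current box tells the truth.

Suppose this has been done for the rounds after $k$. If they are played, each of them yields $f(\theta)$. Given the history before round $k$, define $i$'s \emph{net payoff} as $K$ times his payoff, minus $\sum_{k'<k}u_i(y_{k'},\theta)$, minus $Nu_i(f(\theta),\theta)$. There are two possibilities:
\begin{itemize}
\item If round $k$ reaches a leaf, his net payoff is $u_i(y_k,\theta)-u_i(f(\theta),\theta)$.
\item If round $k$ ends in an inquiry at $\Psi$, his net payoff is within $\varphi/3$ of $t_i^\Psi(\theta)$.
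\end{itemize}
Each covering strategy below differs from the deleted strategy at a single node, where it takes an action that has not been ruled out. So it is still present.

\step{Step 3, nobody lies in round $k$:} Proceed backward through the nodes of round $k$. Consider a node with box $\Psi$ and respondent $i$, and a strategy of a type $\theta_i\in\Psi_i$ that lies there. Compare it with the strategy that calls an inquiry there instead. In a scenario in which the node is not reached, both lead to the same terminal node. Otherwise, there are two cases.

\textbf{Case I:} $\theta_{-i}\in\Psi_{-i}$. The inquiry yields at least $-\eta/4-\varphi/3$. After the lie, $i$ is the culprit at every later box of the round. The others do not lie at later nodes, so their types stay in the current box. If a leaf is reached, it contains a state $(\tau,\theta_{-i})$ with $\tau$ in the other part of the split of $\Psi$, and $i$ gets at most $-\eta$. If an inquiry is called, he gets at most $-\eta/2+\varphi/3$. Since $\varphi\le\eta/4$, the immediate inquiry is strictly better.

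\textbf{Case II:} $\theta_{-i}\notin\Psi_{-i}$. Since $\theta_i\in\Psi_i$, agent $i$ is not the culprit, and the inquiry yields at least $B+\eta-d(\Psi)\varphi-\varphi/3$. After the lie, he gets at most $B$ if a leaf is reached, and at most $\varphi/3$ if another agent calls an inquiry. If he calls one himself later in the round, he gets at most $B+\eta-(d(\Psi)+1)\varphi+\varphi/3$. Again the immediate inquiry is strictly better.

So all strategies that lie at this node can be deleted.

\step{Step 4, nobody calls an inquiry in round $k$:} Every box reached in round $k$ now contains the true state. Proceed backward through the nodes of the round once more. Whenever a node is reached, calling an inquiry yields at most $-\varphi+\varphi/3<0$. Telling the truth yields $0$, because all later answers are truthful. So a strategy that calls an inquiry at a box containing its type is covered by the strategy that tells the truth there, and it can be deleted. This completes the induction.

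\medskip
Under the final reduction, every round yields $f(\theta)$ in state $\theta$. By Lemma~\ref{lem:order}, $g(z)=f(\theta)$ for all $z\in Z(\theta)$. \hfill$\Box$

\bigskip
Part (i) reflects the fact that an agent may be certain about the others. If he is certain that an answer will not matter, nothing makes him answer truthfully. So there must always be a question whose answer is sure to matter.

Part (ii) says that, in a distinguishable environment, nothing more is required. It does not assume private goods. If $f$ involves no transfers, then the mechanism pays none on the path and at most $\varepsilon$ off it.

\begin{cor}\label{cor:strict}
For a strictly EPIC function $f$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is exactly implementable;
\item[(b)] $f$ is virtually implementable;
\item[(c)] the environment is distinguishable.
\end{itemize}
If goods are private, each of them holds if and only if there is no balanced set.
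\end{cor}

\noindent\textsc{Proof.} Clearly (a) implies (b), and (c) implies (a) by Theorem~\ref{th:exact}. Assume (b), and take a mechanism whose error is less than half the smallest distance between distinct values of $f$. For each terminal node $z$, the set $\{\theta:z\in Z(\theta)\}$ is a product set on which $f$ is constant. Since $f$ is strictly EPIC, this set has at most one element, which gives (c). The last statement is Theorem~\ref{th:dist}. \hfill$\Box$

\begin{ex}
Let each $\Theta_i$ be a finite set of real numbers, and let $0\le\gamma<1$. Agent $i$ consumes a quantity $x_i$ of a private good, which is worth
$$w_i(\theta)=\theta_i+\gamma\sum_{j\ne i}\theta_j=(1-\gamma)\theta_i+\gamma\sum_j\theta_j$$
per unit to him. Values may well be tied across types, but there is no balanced set. Indeed, suppose that $T$ is balanced, and take $\theta\in T$ with the largest sum of types. If a type $\tau<\theta_i$ of agent $i$ occurred in $T$, all of its values on $T$ would be below $w_i(\theta)$, contrary to balance. So $\theta$ is the smallest element of $T$ in every coordinate. Since it also has the largest sum, $T=\{\theta\}$, a contradiction. By Corollary~\ref{cor:strict}, every strictly EPIC function is exactly implementable.

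For instance, let $\{0,1\}\subseteq\Theta_i\subseteq[0,1]$, and suppose that supplying $x_i$ costs $x_i^2/2$. Take $X_i=\{0\}\cup w_i(\Theta)$ and $X=\prod_iX_i$. The efficient, budget-balanced rule supplies $x_i=w_i(\theta)$ and charges each agent his cost. It is strictly EPIC, because $x_iw_i(\theta)-x_i^2/2$ is uniquely maximized at $x_i=w_i(\theta)$. So it is exactly implementable for all $n$ and all $\gamma\in[0,1)$. When $\gamma\ge1/(n-1)$, every type has a belief under which his expected value is $1$. The argument of Section~\ref{sec:ex1} then shows that no static mechanism implements any nonconstant function, even virtually. \hfill$\Box$
\end{ex}

\section{Discussion}\label{sec:disc}

\subsection{Further Observations}

In static mechanisms, the gap between making truth-telling an equilibrium and making it the only rationalizable behavior depends on the strength of interdependence. With dynamic mechanisms and forward induction, that gap disappears for strictly EPIC functions in generic private-goods environments. What remains of it comes from exact ties in valuations.

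Forward induction is essential here. M\"uller (2016) shows that the static impossibility result carries over to dynamic mechanisms if nothing is assumed about how agents revise their beliefs. In our mechanism, however, the bets that rely on this reasoning all lie off the path. An observer sees only truthful answers to binary questions.

\subsection{Exact versus Virtual Implementation}

In a distinguishable environment, Lemmas~\ref{lem:order} and~\ref{lem:seal} show that every EPIC function is virtually implementable. Theorem~\ref{th:exact} therefore identifies precisely what exactness adds. Neither of its two conditions implies the other. Majority voting by three agents with private, strict preferences over two alternatives is outcome-strictly EPIC. It is not decomposable, because no voter is sure to be pivotal. A function that keeps the allocation fixed and pays agent $2$ an amount that varies only with agent $1$'s type is EPIC and decomposable, but it is not outcome-strictly EPIC.

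\subsection{Limits of the Analysis}

We use finite type sets, lotteries, and transfers. Our mechanisms are finite but large, and they require many levels of reasoning.

Two cases remain open. Theorem~\ref{th:dist}(ii) uses private goods so that a large bet for one agent leaves the incentives of the others unchanged; we do not characterize distinguishability when allocations have externalities. And in environments that are not distinguishable, we settle exact implementability only for strictly EPIC functions and for functions that fail the conditions of Theorem~\ref{th:exact}(i).

\appendix
\setcounter{lem}{0}
\renewcommand{\thelem}{\Alph{section}\arabic{lem}}

\section{Reductions and Sealed Reports}

The arguments in this appendix apply to mechanisms and to betting games alike. Three properties of covering follow by checking each scenario separately.
\begin{itemize}
\item \emph{Persistence:} Covering is preserved when the restriction shrinks.
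\item \emph{Substitution:} If $\sigma$ covers (dominates) $s$, and a strategy in the support of $\sigma$ is replaced by a mixture that covers it, the result covers (dominates) $s$.
\item \emph{Cancellation:} If $\sigma$ covers $s$ and $\sigma(s)<1$, then $\sigma$ conditioned on the strategies other than $s$ covers $s$.
\end{itemize}

\begin{lem}\label{lem:cover}
Let $Q$ be a reduction on $T$.
\begin{itemize}
\item[(i)] For each type $\tau$ of $i$ that occurs in $T$, every $s_i\in S_i$ is covered by a mixture on $Q_i(\tau)$.
\item[(ii)] Removing from $Q$ any collection of strategies that are dominated given $Q$ yields a reduction.
\end{itemize}
\end{lem}

\noindent\textsc{Proof.} (i) Every strategy covers itself. By persistence and substitution, the statement is preserved by each deletion.

(ii) First treat a single type $\tau$, whose scenarios do not depend on his own strategy set. By (i) and substitution, a dominated strategy is dominated by a mixture on his current set. By cancellation, it can be deleted. So his strategies in the collection can be deleted one after another. By (i), each of them is then covered, given $Q$, by a mixture of his strategies in $Q_i(\tau)$ outside the collection. This holds for each type separately. By persistence, the whole collection can be deleted, one strategy at a time. \hfill$\Box$

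\bigskip
Part (i) of the next lemma is the characterization of Shimoji and Watson (1998) and Chen and Micali (2013), stated for games with types. Part (ii) is an application of the order independence theorem of Chen and Micali. The confluence argument for it follows that paper, Marx and Swinkels (1997), and Apt (2004). It is close in spirit to the monotonicity theorem of Battigalli and Catonini (2026).

\begin{lem}\label{lem:order}\leavevmode
\begin{itemize}
\item[(i)] $R^\infty$ is a reduction on $\Theta$ that contains no dominated strategy.
\item[(ii)] Let $T\subseteq T'$. Let $Q$ be a reduction on $T$ that contains no dominated strategy, and let $Q'$ be any reduction on $T'$. Then $\zeta(Q(\theta))\subseteq\zeta(Q'(\theta))$ for all $\theta\in T$.
\end{itemize}
In particular, $Z(\theta)\subseteq\zeta(Q'(\theta))$ for every reduction $Q'$ on $\Theta$.
\end{lem}

\noindent\textsc{Proof.} (i) We show by induction on $k$ that $s_i\in R_i^k(\tau)$ if and only if $s_i$ is undominated for $\tau$ given each of $R^0,\dots,R^{k-1}$. Then $R^k$ arises from $R^{k-1}$ by removing all dominated strategies, and (i) follows from Lemma~\ref{lem:cover}(ii).

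Suppose that $\sigma$ dominates $s_i$ given $R^m$, with $m<k$. Take a scenario in which $\sigma$ is strictly better. Along the path of $s_i$ in that scenario, let $h$ be the first information set at which a strategy in the support of $\sigma$ departs from $s_i$. All of these strategies allow $h$. In any scenario that allows $h$, they do not all reach the same terminal node as $s_i$, so $\sigma$ is strictly better. Hence $s_i$ is not optimal at $h$ under strong belief in $R^m_{-i}$.

Conversely, suppose that $s_i$ is undominated given each $R^m$ with $m<k$. For each $h$, let $m(h)$ be the largest $m<k$ such that $R^m_{-i}$ is compatible with $h$. If $s_i$ allows $h$, there is a belief $\nu(h)$, concentrated on the elements of $R_{-i}^{m(h)}$ that allow $h$, under which $s_i$ is optimal in $S_i(h)$. Otherwise, by the minimax theorem, some mixture on $S_i(h)$ would be strictly better against all these elements. Following that mixture from $h$ onward, and $s_i$ elsewhere, would dominate $s_i$ given $R^{m(h)}$. If $s_i$ does not allow $h$, let $\nu(h)$ be any belief on these elements.

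Define beliefs from earlier to later information sets. At $h$, update the belief held at $i$'s preceding information set if there is one and it gives $h$ positive probability, and use $\nu(h)$ otherwise. Each belief is then concentrated on $R^{m(h)}_{-i}$. As the sets $R^m_{-i}$ are nested, the system strongly believes all of them. Optimality of $s_i$ is preserved by updating to an information set that $s_i$ allows. So $s_i\in R_i^k(\tau)$.

(ii) Form a strategic game whose players are nature and the types that occur in $T'$. Nature chooses $\theta\in T'$, and each type of agent $i$ chooses a strategy in $S_i$. The \emph{label} of a profile is the pair $(\theta,z)$, where $z$ is the terminal node reached by the types in $\theta$. These types receive their payoffs at $(\theta,z)$, and all other types receive $0$. Nature receives $1$ if $\theta\in T$ and $0$ otherwise. Define covering and deletion in this game with labels in place of terminal nodes. For types, this agrees with the earlier definition.

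Call two restrictions of this game \emph{isomorphic} if there are label-preserving bijections between their strategy sets. We claim that all maximal sequences of deletions from a given restriction end in isomorphic restrictions. By induction on the number of strategies, it suffices to show that two different deletions lead to restrictions that are isomorphic or have a common successor.

For different players, a common successor exists by persistence. So let one player's strategies $s$ and $s'$ be deleted by means of $\sigma$ and $\sigma'$, respectively. Substituting $\sigma'$ for $s'$ in $\sigma$ gives a mixture that covers $s$, avoids $s'$, and puts weight $\sigma(s')\sigma'(s)$ on $s$. If this weight is below $1$, cancellation shows that $s$ can be deleted after $s'$, and symmetrically that $s'$ can be deleted after $s$. If the weight is $1$, then $s$ and $s'$ cover each other. They then always give the same label, and the two restrictions are isomorphic. This proves the claim.

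Thus all maximal sequences from the full game end with the same set $\Lambda$ of labels. The deletions that lead to $Q'$ can be extended to a maximal sequence, so
$$\Lambda\subseteq\{(\theta,z):\theta\in T',\ z\in\zeta(Q'(\theta))\}.$$
Alternatively, delete nature's strategies outside $T$, and then carry out the deletions that lead to $Q$. No player now has a strategy dominated by a mixture of his remaining ones. A further deletion can only remove a strategy that always gives the same label as another one. This changes neither the set of labels nor the absence of such dominance. Hence $\Lambda=\{(\theta,z):\theta\in T,\ z\in\zeta(Q(\theta))\}$. \hfill$\Box$

\bigskip
We say that $\Gamma'$ is \emph{embedded} in $\Gamma$ if the following holds. There is a set of \emph{entry nodes}, none following another, from each of which the agents play a copy of the tree of $\Gamma'$; play may continue afterward. Each agent has a partition of the entry nodes. While playing the copy, he knows that he is in it, knows the cell of the entry node, and otherwise knows exactly what he would know in $\Gamma'$. A strategy in $\Gamma$ then has one \emph{component} for each cell, and each component is a strategy in $\Gamma'$. In all our applications except Lemma~\ref{lem:seal}, there is a single entry node.

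\begin{lem}\label{lem:embed}
Let $\Gamma'$ be embedded in $\Gamma$. Let $Q$ be a reduction of $\Gamma$ on a box $\Psi$, and let $Q'$ be a reduction of $\Gamma'$ on a box $\Psi'\subseteq\Psi$ with margin $\rho$. Assume that:
\begin{itemize}
\item[(a)] each $Q_i(\tau)$ is closed under changes of the components;
\item[(b)] under $Q$, entry nodes are reached only in states in $\Psi'$; and
\item[(c)] for some $a>0$, whenever an entry node is reached, the payoff of each agent who moves in $\Gamma'$ is the sum of $a$ times his payoff in $\Gamma'$, a term that does not depend on his own components, and an error smaller than $a\rho/2$ in absolute value.
\end{itemize}
Then keeping, for each $i$ and $\tau\in\Psi'_i$, only the strategies in $Q_i(\tau)$ whose components all lie in $Q_i'(\tau)$ yields a reduction of $\Gamma$.
\end{lem}

\noindent\textsc{Proof.} Follow the deletions that lead to $Q'$, in order. Suppose that the next one removes $s'$ for type $\tau$ by means of $\sigma'$. Take each cell of that agent in turn, and each remaining strategy of $\tau$ whose component for this cell is $s'$. Replace that component by $\sigma'$. By (a), the resulting mixture uses only other strategies that are still present.

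In a scenario in which the cell is not reached, the terminal node is unchanged. In any other scenario, the state is in $\Psi'$ by (b), and the components of the other agents have survived the earlier deletions in $\Gamma'$. So either play in the copy is unchanged, and with it all later play, or the payoff in $\Gamma'$ rises by at least $\rho$. In the second case, the payoff in $\Gamma$ rises strictly by (c). Hence the strategy can be deleted. \hfill$\Box$

\bigskip
The last lemma is the argument of Abreu and Matsushima (1992), which Bergemann and Morris (2009b) and M\"uller (2016) use for robust virtual implementation. We need it in terms of reductions.

\begin{lem}\label{lem:seal}
Suppose that $\Gamma_0$ has a reduction on a box $\Psi$ under which distinct states lead to distinct terminal nodes.
\begin{itemize}
\item[(i)] Let $\Gamma_0$ be a mechanism, let $f:\Psi\to Y$ be EPIC, and let $\varepsilon>0$. There is a mechanism whose outcomes all lie within $\varepsilon$ of $\conv f(\Psi)$, and which has a reduction on $\Psi$ under which the outcome in each state $\theta$ is within $\varepsilon$ of $f(\theta)$.
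\item[(ii)] If $\Gamma_0$ is a betting game in which only active agents move, then $\Psi$ has an audit.
\end{itemize}
\end{lem}

\noindent\textsc{Proof.} Let $\rho$ be the margin of the reduction. Label each terminal node $z$ of $\Gamma_0$ with a state $\lambda(z)\in\Psi$, so that under the reduction the label is always the true state.

(i) Each agent first submits $L$ reports $r_i^1,\dots,r_i^L\in\Psi_i$, which no other agent observes. Then $\Gamma_0$ is played. If it ends at $z$, with outcome $g_0(z)$, the outcome is
$$\frac{1-a}{L}\sum_{l=1}^Lf(r^l)+a\,g_0(z),$$
less two fines. Agent $i$ pays $\delta/L$ for each $l$ with $r_i^l\ne\lambda_i(z)$. He pays a further $\delta$ if $r_i^l\ne\lambda_i(z)$ at the smallest $l$ for which $r^l\ne\lambda(z)$. Choose $a>0$ and $\delta\in(0,a\rho/4)$ so small that the outcome is always within $\varepsilon$ of $\frac1L\sum_lf(r^l)$. Then choose $L$ so that $|u_i(f(\theta'),\theta)-u_i(f(\theta''),\theta)|\le L\delta$ for all $i$ and all $\theta,\theta',\theta''\in\Psi$.

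The fines total at most $2\delta<a\rho/2$. So we may reduce the embedded copies of $\Gamma_0$ by Lemma~\ref{lem:embed}, after which $\lambda(z)=\theta$ always.

Suppose that all reports with index below $l$ have been made truthful, and take a strategy whose $l$th report is false. Make that report truthful, and keep the same play in $\Gamma_0$. The other agents do not see the change. If their $l$th reports are truthful, the change is weakly profitable before fines because $f$ is EPIC. It cannot increase the second fine, which the agent was already paying, and it saves $\delta/L$. If another agent's $l$th report is false, the change costs at most $\delta$ before fines and saves $\delta+\delta/L$. So the strategy is dominated, and we remove it. By induction, all reports are truthful, which proves (i).

(ii) Use the same construction with $L=1$ and $a=1$, omitting the term that involves $f$. A false report is dominated because it only incurs the fines. \hfill$\Box$

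\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{3pt}

\noindent\hspace{-1.5em}Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.

Apt, K. R. (2004). Uniform proofs of order independence for various strategy elimination procedures. \emph{Contributions to Theoretical Economics} 4(1).

Battigalli, P. (1997). On rationalizability in extensive games. \emph{Journal of Economic Theory} 74, 40--61.

Battigalli, P., and E. Catonini (2026). Monotonicity and robust implementation under forward-induction reasoning. \emph{Econometrica} 94, 505--536.

Battigalli, P., E. Catonini, and J. Manili (2023). Belief change, rationality, and strategic reasoning in sequential games. \emph{Games and Economic Behavior} 142, 527--551.

Battigalli, P., and M. Siniscalchi (2002). Strong belief and forward induction reasoning. \emph{Journal of Economic Theory} 106, 356--391.

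Bergemann, D., and S. Morris (2005). Robust mechanism design. \emph{Econometrica} 73, 1771--1813.

Bergemann, D., and S. Morris (2009a). Robust implementation in direct mechanisms. \emph{Review of Economic Studies} 76, 1175--1204.

Bergemann, D., and S. Morris (2009b). Robust virtual implementation. \emph{Theoretical Economics} 4, 45--88.

Bergemann, D., and S. Morris (2011). Robust implementation in general mechanisms. \emph{Games and Economic Behavior} 71, 261--281.

Chen, J., and S. Micali (2013). The order independence of iterated dominance in extensive games. \emph{Theoretical Economics} 8, 125--163.

Chen, Y.-C., T. Kunimoto, Y. Sun, and S. Xiong (2022). Maskin meets Abreu and Matsushima. \emph{Theoretical Economics} 17, 1683--1717.

Haupt, A., and Z. Hitzig (2022). Contextually private mechanisms. arXiv:2112.10787.

Kushilevitz, E. (1992). Privacy and communication complexity. \emph{SIAM Journal on Discrete Mathematics} 5, 273--284.

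Marx, L. M., and J. M. Swinkels (1997). Order independence for iterated weak dominance. \emph{Games and Economic Behavior} 18, 219--245.

Moore, J., and R. Repullo (1988). Subgame perfect implementation. \emph{Econometrica} 56, 1191--1220.

M\"uller, C. (2016). Robust virtual implementation under common strong belief in rationality. \emph{Journal of Economic Theory} 162, 407--450.

M\"uller, C. (2020). Robust implementation in weakly perfect Bayesian strategies. \emph{Journal of Economic Theory} 189, 105038.

Oll\'ar, M., and A. Penta (2017). Full implementation and belief restrictions. \emph{American Economic Review} 107, 2243--2277.

Pearce, D. G. (1984). Rationalizable strategic behavior and the problem of perfection. \emph{Econometrica} 52, 1029--1050.

Penta, A. (2015). Robust dynamic implementation. \emph{Journal of Economic Theory} 160, 280--316.

Shimoji, M., and J. Watson (1998). Conditional dominance, rationalizability, and game forms. \emph{Journal of Economic Theory} 83, 161--195.

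\par\endgroup

\end{document}
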